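\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate}

\numberwithin{equation}{section}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title[Riesz transforms beyond $p=2$]{Dimension-free and potential-free Riesz inequalities\\ for Schr\"odinger operators beyond $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 35J10 (primary); 42B25, 47D08 (secondary)}
\keywords{Riesz transforms, Schr\"odinger operators, Wronskians}
\maketitle

\begin{abstract}
Let $L=-\Delta+V$, $0\le V\in L^1_{\rm loc}$, act on $\R^d$, or on an arbitrary open set with Dirichlet conditions. The Riesz transform $\nabla L^{-1/2}$ is bounded on $L^p$ for $1<p\le 2$ and, in general, for no larger $p$. We show that the obstruction always cancels in Wronskians. The operator
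$$f\mapsto \frac1{\sqrt\pi}\int_0^\infty\big(e^{-tL}1\;\nabla e^{-tL}f-e^{-tL}f\;\nabla e^{-tL}1\big)\frac{dt}{\sqrt t},$$
which for $L=-\Delta$ on $\R^d$ is the classical Riesz vector, is bounded on $L^p$ for all $1<p<\infty$. In the same range,
$$\|v\nabla u-u\nabla v\|_p\le C_p\big(\|L^{1/2}u\|_p\|v\|_\infty+\|u\|_\infty\|L^{1/2}v\|_p\big).$$
The constants are independent of the dimension, the potential and the open set.
\end{abstract}

\section{Introduction and statement of the results}

A theorem of Stein \cite{St83} says that the vector $\nabla(-\Delta)^{-1/2}$ is bounded on $L^p(\R^d)$ for $1<p<\infty$, uniformly in $d$. Dziuba\'nski \cite{Dz} showed that for $L=-\Delta+V$ with any $0\le V\in L^1_{\rm loc}(\R^d)$, $d\ge3$, one still has
\begin{equation}\label{eq:Dz}
\|\nabla u\|_p\le C_p\|L^{1/2}u\|_p,\qquad 1<p\le 2,
\end{equation}
with $C_p$ independent of $d$ and $V$. For each $p>2$ there is a potential for which \eqref{eq:Dz} is false \cite{Sh,Dz}. The purpose of this paper is to find a form of Stein's theorem which holds for every potential in the whole range $1<p<\infty$.

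Let $d\ge1$, let $\Omega\subset\R^d$ be open, and let $0\le V\in L^1_{\rm loc}(\Omega)$. We denote by $L$ the operator associated with the closure of the form $\int(|\nabla u|^2+Vu^2)$ on $C_c^\infty(\Omega)$, and we put $K_t=e^{-tL}$. Functions are real-valued and are extended by zero outside $\Omega$. Vectors are measured in the Euclidean norm. \emph{The constants $C$, $C_p,\dots$ depend only on the exponents involved, and never on $d$, $V$ or $\Omega$.} Consider the Wronskian
$$W(u,v)=v\nabla u-u\nabla v$$
and the operator
\begin{equation}\label{eq:T}
\mathcal Tf=\frac1{\sqrt\pi}\int_0^\infty W(K_tf,K_t1)\,\frac{dt}{\sqrt t}.
\end{equation}
Replacing $K_t1$ by $1$ in \eqref{eq:T} gives $\nabla L^{-1/2}f$. In particular, $\mathcal T$ is the classical Riesz vector if $V=0$ and $\Omega=\R^d$.

\begin{teo}\label{teo1}
For $f\in C_c^\infty(\Omega)$ the integral \eqref{eq:T} converges in the sense of distributions, and
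$$\|\mathcal Tf\|_p\le C_p\|f\|_p\qquad\text{for all }1<p<\infty.$$
\end{teo}

The same cancellation takes place for any two functions in the domain of the form.

\begin{teo}\label{teo2}
Let $1<p\le p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}$. If $u,v\in\Dom(L^{1/2})$ and the four norms on the right are finite, then
$$\|v\nabla u-u\nabla v\|_p\le C\big(\|L^{1/2}u\|_{p_1}\|v\|_{q_1}+\|u\|_{q_2}\|L^{1/2}v\|_{p_2}\big).$$
\end{teo}

The values $q_1=q_2=\infty$ are allowed. Fixing one of the two functions leads to a first order differential operator which obeys the Riesz inequality for all $p$.

\begin{teo}\label{teo3}
Let $\lambda\ge0$ and let $\psi$ satisfy $|\psi|\le1$ and $|L\psi|\le\lambda$, the latter meaning that $|\psi-K_t\psi|\le\lambda t$ for all $t>0$. Then for $1<p<\infty$ and $u\in\Dom(L^{1/2})$,
\begin{equation}\label{eq:psi}
\|\psi\nabla u-u\nabla\psi\|_p\le C_p\big(\|L^{1/2}u\|_p+\sqrt\lambda\,\|u\|_p\big).
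\end{equation}
\end{teo}

A positive admissible $\psi$ exists for every $V$ and $\Omega$: one can take the landscape function $\psi=(I+L)^{-1}1$ (cf.\ \cite{FM}) and $\lambda=1$. By \eqref{eq:psi}, the components of $\psi\nabla u$ orthogonal to $\nabla\psi$ then satisfy the $L^p$ bound for all $p$, and the remaining component differs from $u\nabla\psi$ by an $L^p$ function. Thus the singularities of the single function $\psi$ account for those of every $u$. Two other choices of $\psi$ give scale-invariant estimates.

\begin{coro}\label{coro}
Let $1<p<\infty$ and $u\in\Dom(L^{1/2})$.
\begin{enumerate}[\rm(a)]
\item If $\Omega$ is any bounded open set and $\varphi$ is a ground state of $L$ with $\|\varphi\|_\infty=1$, then $\|\varphi\nabla u-u\nabla\varphi\|_p\le C_p\|L^{1/2}u\|_p$.
\item If $\Omega=\R^d$, $d\ge3$, $\kappa=\|(-\Delta)^{-1}V\|_\infty<\infty$ and $\psi=\lim_{t\to\infty}K_t1$, then $\|\nabla(u/\psi)\|_p\le C_pe^{2\kappa}\|L^{1/2}u\|_p$.
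\end{enumerate}
\end{coro}

For $p\le2$ the theory is now very general. The method of Ouyang, Spector and Stockdale \cite{OSS} has given dimension-free weak type $(1,1)$ bounds on all complete manifolds \cite{CJLL}, and for magnetic operators and rough domains \cite{Ou}. In contrast, the results for $p>2$ known to us require some structure. Examples are reverse H\"older conditions on $V$ \cite{Sh,AB}, special potentials arising from orthogonal expansions \cite{DV,Wr}, and, on manifolds, a curvature bound \cite{Ba} or a commutation inequality for the gradient \cite{CDLY}. For the Dirichlet Laplacian on Lipschitz domains, \eqref{eq:Dz} can fail for any $p>3$ \cite{JK}. The closest earlier work is that of Devyver \cite{De}. For potentials which are in $L^q_{\rm loc}$, $q>d/2$, and are small at infinity, he used a solution $h\approx1$ of $Lh=0$ to obtain a substitute for \eqref{eq:Dz} in a range of $p$ where \eqref{eq:Dz} fails. That approach is perturbative, and it is the model for Corollary \ref{coro}(b). As far as we know, Theorems \ref{teo1}, \ref{teo2} and \ref{teo3} are new for $p>2$ even with constants depending on $d$.

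The proofs rest on the fact that an antisymmetrized product of two solutions solves a two-particle equation, a device which goes back at least to Karlin and McGregor \cite{KM}. Such a product is odd in the relative variable. The Gaussian Poincar\'e inequality in this variable gives a Bochner inequality in which $V$ appears only with a good sign (Lemma \ref{lem:Bochner}). A first consequence is
\begin{equation}\label{eq:point}
|W(K_ta,K_tb)|^2\le\frac1{2t}\Big(H_t(a^2)\,H_t(b^2)-\big(H_t(ab)\big)^2\Big),\qquad H_t=e^{t\Delta}.
\end{equation}
For $V=0$ and $b=1$ this is the sharp reverse Poincar\'e inequality for the heat semigroup \cite{BGL}. It was suggested by the monotonicity formulas of \cite{ACF,Ca}, which bound the gradient of a solution at its zeros (see also \cite{HHN}), although we do not use them. The scales are then summed by Littlewood--Paley theory, in the spirit of Stein \cite{St70} and Bakry \cite{Ba}. The role of the commutation formula for the gradient is played by the difference of the two one-particle operators.

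The form of the results is forced by examples (see Section \ref{sec:ex}). The two terms of the Wronskian cannot be estimated separately, and in general no operator $\nabla-\vec b$, with $\vec b$ a vector field, can replace $\psi\nabla-\nabla\psi$.

\section{Proof of the basic estimates}

Let $h_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. If $B_s$ is the Brownian motion generated by $\Delta$, the Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
K_tf(x)=\mathbb E_x\Big[e^{-\int_0^tV(B_s)\,ds}f(B_t);\ B_{[0,t]}\subset\Omega\Big].
\end{equation}
Hence $|K_tf|\le H_t|f|$, and $K_t1$ is non-increasing in $t$. We also use the standard bound
\begin{equation}\label{eq:Davies}
\|e^{-|x|}\nabla K_tf\|_2\le Ct^{-1/2}e^{Ct}\|e^{-|x|}f\|_2 .
\end{equation}
It follows by Davies' method \cite{Da}: if the form is conjugated by $e^\phi$, where $\phi$ is bounded and $|\nabla\phi|\le1$, and is shifted by $2$, it becomes sectorial of angle $\pi/4$. In particular $K_ta\in H^1_{\rm loc}(\R^d)$ for bounded $a$. Set
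$$[a]_t=\big(H_t(a^4)\big)^{1/4},\qquad \mathcal C_s(a,b)=W(K_{2s}a,K_sb)-W(K_sa,K_{2s}b).$$

\begin{prop}\label{prop}
For bounded functions $a,b$ and $t>0$ we have \eqref{eq:point} and
\begin{equation}\label{eq:point2}
|W(K_ta,K_tb)|\le t^{-1/2}H_{t/2}\big([a]_{t/2}[b]_{t/2}\big).
\end{equation}
Moreover, let $a_s(x)$, $b_s(x)$ be bounded measurable functions of $(s,x)$ which vanish for $s$ outside a compact subset of $(0,\infty)$. Then for $1<p<\infty$,
\begin{equation}\label{eq:main}
\Big\|\int_0^\infty \mathcal C_s(a_s,b_s)\frac{ds}{\sqrt s}\Big\|_p\le C_p\sup_{\frac12\le\alpha,\beta\le2}\Big\|\Big(\int_0^\infty[a_s]_{\alpha s}^2[b_s]_{\beta s}^2\frac{ds}s\Big)^{1/2}\Big\|_p .
\end{equation}
\end{prop}

We first reduce the proposition to smooth potentials on $\R^d$. Let $\Omega_j\Subset\Omega$ be open sets increasing to $\Omega$. Consider the potential on $\R^d$ equal to $\min(V,n)$ on $\Omega_j$ and to $n$ elsewhere. By \eqref{eq:FK}, its semigroup converges strongly to $K_t$ on $L^2(\R^d)$ when $n\to\infty$ and then $j\to\infty$. Each bounded potential is a bounded a.e.\ limit of non-negative test functions. A diagonal argument therefore gives $0\le V_n\in C_c^\infty(\R^d)$ whose semigroups $K_t^n$ converge strongly to $K_t$ for all $t>0$.

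For bounded $a$, domination by $H_t$ gives $K_t^na\to K_ta$ in $L^2_{\rm loc}$, and by \eqref{eq:Davies} the gradients converge weakly in $L^2_{\rm loc}$. So $W(K^n_ta,K^n_sb)\to W(K_ta,K_sb)$ against test functions, boundedly for $s,t$ in compact subsets of $(0,\infty)$. The right sides of \eqref{eq:point}, \eqref{eq:point2} and \eqref{eq:main} do not involve the potential, so these inequalities pass to the limit. Hence \emph{in the rest of this section we assume that $\Omega=\R^d$ and $0\le V\in C_c^\infty(\R^d)$.}

The kernel of $K_t$ is then $k_t(x,y)=h_t(x-y)q_t(x,y)$, where
$$q_t(x,y)=\mathbb E\exp\Big(-t\int_0^1V\big((1-\theta)x+\theta y+\sqrt{2t}\,\mathsf b_\theta\big)\,d\theta\Big)$$
and $\mathsf b$ is a Brownian bridge. All derivatives of $q_t$ are bounded, locally uniformly in $t>0$, and $|q_t-1|+|\nabla_xq_t|=O(t)$ as $t\to0$.

On $\R^{2d}\ni(y,z)$ we use the coordinates $m=(y+z)/2$, $\xi=y-z$, whose Jacobian is $1$. Then
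$$\Delta_y+\Delta_z=\tfrac12\Delta_m+2\Delta_\xi,\qquad \Delta_y-\Delta_z=2\nabla_m\cdot\nabla_\xi,$$
$$h_t(x-y)h_t(x-z)=h_{t/2}(x-m)\,h_{2t}(\xi).$$
Put $U=V(y)+V(z)$ and $\langle F\rangle_t(m)=\int F(m,\xi)h_{2t}(\xi)\,d\xi$. Writing $(a\otimes b)(y,z)=a(y)b(z)$, we have
\begin{equation}\label{eq:brackets}
H_{t/2}\langle a\otimes b\rangle_t=H_ta\cdot H_tb,\qquad \langle a^2\otimes b^2\rangle_t\le[a]_{t/2}^2[b]_{t/2}^2 .
\end{equation}

Fix a non-zero $g\in C_c^\infty(\R^d;\R^d)$ and define
$$\Gamma_t(y,z)=\int g(x)\cdot W\big(k_t(\cdot,y),k_t(\cdot,z)\big)(x)\,dx,\qquad G_t=\frac{\sqrt t\,\Gamma_t}{h_{2t}(\xi)} .$$
Both functions are odd in $\xi$. Moreover $\Gamma_{t+\tau}=(K_\tau\otimes K_\tau)\Gamma_t$, and
\begin{equation}\label{eq:dual}
\int g\cdot W(K_ta,K_tb)=\iint(a\otimes b)\,\Gamma_t=t^{-1/2}\int\langle (a\otimes b)\,G_t\rangle_t\,dm .
\end{equation}
With $q^y=q_t(\cdot,y)$, direct differentiation gives
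\begin{equation}\label{eq:G}
G_t(m,\xi)=\int h_{t/2}(x-m)\,g(x)\cdot\Big(\frac{\xi}{2\sqrt t}\,q^yq^z+\sqrt t\,W(q^y,q^z)\Big)(x)\,dx .
\end{equation}
Thus $G_t$ and its derivatives decay rapidly in $m$ and grow at most polynomially in $\xi$, locally uniformly in $t>0$. This justifies the integrations by parts below. Set
$$Z_t=\langle G_t^2\rangle_t,\qquad D_t=\big\langle|\nabla_mG_t|^2+2UG_t^2\big\rangle_t .$$

\begin{lema}\label{lem:Bochner}
We have $(\frac12\Delta-\partial_t)Z_t\ge D_t$ and $Z_t^{1/2}\le H_{t/2}|g|$. If $1<r<\infty$, $|g|\le\rho_0\in L^r$ and $\rho_t=H_{t/2}\rho_0$, then
\begin{equation}\label{eq:LP}
\int_0^\infty\!\!\int D_t\,\rho_t^{r-2}\,dm\,dt\le C_r\|\rho_0\|_r^r .
\end{equation}
\end{lema}

\begin{proof}
On $\R^{2d}$ the function $\gamma=h_{2t}(\xi)$ solves $\partial_t\gamma=\Delta\gamma$, while $\partial_t\Gamma=\Delta\Gamma-U\Gamma$. Therefore
$$(\Delta-\partial_t)\frac{\Gamma^2}\gamma=2\gamma\Big|\nabla\frac\Gamma\gamma\Big|^2+2U\frac{\Gamma^2}\gamma .$$
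We have $Z_t=t\int\Gamma^2\gamma^{-1}d\xi$ and $|\nabla F|^2=\frac12|\nabla_mF|^2+2|\nabla_\xi F|^2$. Integrating in $\xi$, we get
$$\big(\tfrac12\Delta_m-\partial_t\big)Z_t=D_t+4\langle|\nabla_\xi G_t|^2\rangle_t-\frac1t\langle G_t^2\rangle_t .$$
The Gaussian measure $h_{2t}(\xi)d\xi$ has covariance $4tI$, and $G_t$ has mean zero because it is odd. So $\langle G_t^2\rangle_t\le4t\langle|\nabla_\xi G_t|^2\rangle_t$ by the Poincar\'e inequality. This proves the first assertion.

Let $\rho>0$ be a smooth solution of $\partial_t\rho=\frac12\Delta\rho$. Put $Y=Z+\rho^2$ and $\widetilde D=D+|\nabla\rho|^2$. Then $(\frac12\Delta-\partial_t)Y\ge\widetilde D$, and $|\nabla Y|^2\le4Y\widetilde D$ by the Cauchy--Schwarz inequality. The chain rule yields
\begin{equation}\label{eq:chain}
\big(\tfrac12\Delta-\partial_t\big)Y^{r/2}\ge\tfrac r2\min(1,r-1)\,Y^{r/2-1}D,\qquad r\ge1 .
\end{equation}
Take $r=1$ and a constant $\rho$, and let $\rho\to0$. The maximum principle gives $Z_t^{1/2}\le H_{(t-\tau)/2}Z_\tau^{1/2}$ for $0<\tau<t$. Since $\langle(e\cdot\xi)^2\rangle_\tau=4\tau|e|^2$ for $e\in\R^d$, formula \eqref{eq:G} shows that $Z_\tau^{1/2}\le(1+O(\tau))H_{\tau/2}|g|$, uniformly in $m$. Letting $\tau\to0$ proves the second assertion.

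Finally, take $\rho=\rho_t$. Then $\rho^2\le Y\le2\rho^2$, so $\int Y^{r/2}dm\le2^{r/2}\|\rho_0\|_r^r$ for all $t$. Multiply \eqref{eq:chain} by a cut-off function $\chi(m/R)$, integrate over $\R^d\times(t_0,t_1)$, and let $R\to\infty$. Then let $t_0\to0$ and $t_1\to\infty$. This gives \eqref{eq:LP}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
In \eqref{eq:dual} we may replace $a\otimes b$ by its odd part $F=\frac12(a\otimes b-b\otimes a)$. As $Z_t^{1/2}\le H_{t/2}|g|$ and $g$ is arbitrary,
$$|W(K_ta,K_tb)|\le t^{-1/2}H_{t/2}\big(\langle F^2\rangle_t^{1/2}\big).$$
Now \eqref{eq:point} follows from Jensen's inequality and the identity in \eqref{eq:brackets}. Estimate \eqref{eq:point2} follows from $\langle F^2\rangle_t\le\langle a^2\otimes b^2\rangle_t$ and the inequality in \eqref{eq:brackets}.

We turn to \eqref{eq:main}. Let $r=p'$ and $\|g\|_r=1$. Denote by $L_y$, $L_z$ the operator $L$ acting in $y$ and in $z$, and put
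$$\Lambda_t(a,b)=\iint(a\otimes b)\,(L_y-L_z)\Gamma_t .$$
Differentiating $K_{\theta s}a\otimes K_{(1-\theta)s}b$ in $\theta$ and using \eqref{eq:dual}, we find
$$\int g\cdot\mathcal C_s(a,b)=-s\int_0^1\Lambda_s(K_{\theta s}a,K_{(1-\theta)s}b)\,d\theta .$$
By Jensen's inequality, $[K_{\theta s}a]_{cs}\le[a]_{(c+\theta)s}$. It is therefore enough to prove, for families $a_s,b_s$ of smooth functions with bounded derivatives, that
\begin{equation}\label{eq:goal}
I:=\int_0^\infty\sqrt s\,|\Lambda_s(a_s,b_s)|\,ds\le C_p\Big\|\Big(\int_0^\infty[a_s]_{cs}^2[b_s]_{cs}^2\frac{ds}s\Big)^{1/2}\Big\|_p,
\end{equation}
where $c=\frac12$ if $p>2$ and $c=1$ if $p\le2$.

For $0<t\le s$ let
$$F^s_t=K_{s-t}a_s\otimes K_{s-t}b_s,\qquad M^s_t=\langle(F^s_t)^2\rangle_t,$$
$$E^s_t=2\big\langle|\nabla F^s_t|^2+U(F^s_t)^2\big\rangle_t ,$$
where $\nabla$ is the gradient in $(y,z)$. Since $(\partial_t+\Delta)F_t^s=UF_t^s$,
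\begin{equation}\label{eq:energy}
\big(\partial_t+\tfrac12\Delta_m\big)M^s_t=E^s_t .
\end{equation}
The operator $L_y-L_z=-2\nabla_m\cdot\nabla_\xi+V(y)-V(z)$ commutes with $K_\tau\otimes K_\tau$. One integration by parts in $\xi$ thus gives, for every $t\in(0,s)$,
\begin{align*}
\Lambda_s(a_s,b_s)&=\iint F^s_t\,(L_y-L_z)\Gamma_t\\
&=t^{-1/2}\int\big\langle2\nabla_\xi F^s_t\cdot\nabla_mG_t+(V(y)-V(z))F^s_tG_t\big\rangle_t\,dm .
\end{align*}
Here $|2\nabla_\xi F|^2\le2|\nabla F|^2$ and $|V(y)-V(z)|\le U$. Hence
$$|\Lambda_s(a_s,b_s)|\le t^{-1/2}\int(E^s_tD_t)^{1/2}\,dm .$$
Average this over $t\in(s/2,s)$ and apply the Cauchy--Schwarz inequality in $(m,t,s)$. Since $\int_t^{2t}ds/t=1$, we obtain from \eqref{eq:LP} that
\begin{equation}\label{eq:CS}
I^2\le 4C_r\|\rho_0\|_r^r\int_0^\infty\!\!\int_{s/2}^s\!\int E^s_t\,\rho_t^{2-r}\,dm\,dt\,\frac{ds}s
\end{equation}
for every $\rho_0\ge|g|$ in $L^r$.

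\emph{Case $p>2$.} Take $\rho_0=|g|$. As $0<2-r<1$, the function $w_t=\rho_t^{2-r}$ satisfies $(\partial_t-\frac12\Delta)w_t\ge0$. It decays rapidly together with its derivatives. By \eqref{eq:energy}, $\frac d{dt}\int M^s_tw_t\ge\int E^s_tw_t$. Consequently,
$$\int_{s/2}^s\!\int E_t^sw_t\,dm\,dt\le\int M^s_sw_s\le\int(g^*)^{2-r}[a_s]_{s/2}^2[b_s]_{s/2}^2,$$
where $g^*=\sup_tH_t|g|$. Insert this in \eqref{eq:CS} and note that $\frac{2-r}r+\frac2p=1$. Then \eqref{eq:goal} follows from H\"older's inequality and the dimension-free maximal theorem $\|g^*\|_r\le C_r$ \cite{St70}.

\emph{Case $p\le2$.} By \eqref{eq:energy} and \eqref{eq:brackets},
$$\int_{s/2}^sH_{t/2}E^s_t\,dt\le H_{s/2}M^s_s\le[a_s]_s^2[b_s]_s^2 .$$
Since $r\ge2$, Jensen's inequality gives $\rho_t^{2-r}\le H_{t/2}(\rho_0^{2-r})$. So the triple integral in \eqref{eq:CS} is at most $\int\rho_0^{2-r}\Sigma^2$, where $\Sigma$ is the square function on the right of \eqref{eq:goal}. We may assume that $0<\|\Sigma\|_p<\infty$, and then $\Sigma>0$ everywhere. For $\rho_0=|g|+(\Sigma/\|\Sigma\|_p)^{p-1}$ we have $\|\rho_0\|_r\le2$ and $\int\rho_0^{2-r}\Sigma^2\le\|\Sigma\|_p^2$. This completes the proof.
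\end{proof}

\section{Proofs of Theorems \ref{teo1}, \ref{teo2} and \ref{teo3}}

We return to general $V$ and $\Omega$, and recall three classical dimension-free results.

First, $f^*=\sup_tH_t|f|$ satisfies $\|f^*\|_q\le C_q\|f\|_q$ for $1<q\le\infty$ \cite{St70}. It follows that for $1<q<\infty$, $1\le\ell\le\infty$ and $\kappa>0$,
\begin{equation}\label{eq:vector}
\Big\|\Big(\int_0^\infty|H_{\kappa s}f_s|^\ell\frac{ds}s\Big)^{1/\ell}\Big\|_q\le C_q\Big\|\Big(\int_0^\infty|f_s|^\ell\frac{ds}s\Big)^{1/\ell}\Big\|_q .
\end{equation}
Indeed, $\ell=\infty$ is the maximal theorem, $\ell=1$ is its dual, and the other cases follow by interpolation.

Second, the Littlewood--Paley--Stein inequality for symmetric contraction semigroups \cite{St70,Co,Me} gives
\begin{equation}\label{eq:LPS}
\Big\|\Big(\int_0^\infty|(sL)^\mu K_sf|^2\frac{ds}s\Big)^{1/2}\Big\|_q\le C_q\|f\|_q
\end{equation}
for $1<q<\infty$ and $\mu\in\{\frac12,1\}$.

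Third, Nelson's hypercontractivity theorem \cite{Ne}, after translation and scaling, says that for $1<Q\le P<\infty$,
\begin{equation}\label{eq:Nelson}
\big(H_t(H_\tau|f|)^P\big)^{1/P}\le\big(H_{t+\tau}|f|^Q\big)^{1/Q}\quad\text{if}\quad\frac t{t+\tau}\le\frac{Q-1}{P-1}.
\end{equation}
It yields the following dimension-free Carleson embedding.

\begin{lema}\label{lem:Carleson}
Suppose that $\delta_s\ge0$ and $\int_0^\infty\delta_s(x)\frac{ds}s\le1$ for a.e.\ $x$. If $1<q<\infty$, $1\le\ell<\infty$ and $0<\kappa\le12\tau$, then
$$\Big\|\Big(\int_0^\infty(H_{\tau s}|f|)^\ell\,H_{\kappa s}\delta_s\,\frac{ds}s\Big)^{1/\ell}\Big\|_q\le C_q\|f\|_q .$$
\end{lema}

\begin{proof}
Since $(H_{\tau s}|f|)^\ell\le(f^*)^{\ell-1}H_{\tau s}|f|$, H\"older's inequality reduces the lemma to $\ell=1$. Choose $P>q$ so that $Q=1+\frac{12}{13}(P-1)<q$. For $\omega\ge0$, the symmetry of $H_t$, H\"older's inequality and \eqref{eq:Nelson} give
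\begin{align*}
\int\omega\int_0^\infty H_{\tau s}|f|\,H_{\kappa s}\delta_s\frac{ds}s&\le\int\sup_sH_{\kappa s}\big(\omega H_{\tau s}|f|\big)\\
&\le\int\big((\omega^{P'})^*\big)^{1/P'}\big((|f|^Q)^*\big)^{1/Q}.
\end{align*}
As $P'<q'$ and $Q<q$, this is at most $C_q\|\omega\|_{q'}\|f\|_q$.
\end{proof}

Fix $1<p<\infty$. Choose $\sigma$ with $1<\sigma<\min(p,2)$, and then $N\ge6$ with $\frac2{N+1}\le\frac{\sigma-1}3$. The operator $\mathcal Mf=((|f|^\sigma)^*)^{1/\sigma}$ is bounded on $L^q$ for $p\le q\le\infty$. By \eqref{eq:Nelson},
\begin{equation}\label{eq:max}
[K_{\tau s}f]_{\alpha s}\le\big(H_{(\tau+\alpha)s}|f|^\sigma\big)^{1/\sigma}\le\mathcal Mf,\qquad \tau\ge N-1,\quad 0<\alpha\le2 .
\end{equation}
For $u\in L^2+L^\infty$ write
$$u_s=K_{Ns}u,\qquad u_s^{(j)}=(I-K_{js})u_s,\quad j=1,2 .$$

\begin{lema}\label{lem:square}
Let $u\in\Dom(L^{1/2})$, $\nu\in\{0,\frac12\}$, $j\in\{1,2\}$, $0<\alpha\le2$ and $p\le q<\infty$. Then
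$$\Big\|\Big(\int_0^\infty s^{-2\nu}\,[u_s^{(j)}]_{\alpha s}^2\,\frac{ds}s\Big)^{1/2}\Big\|_q\le C\|L^\nu u\|_q .$$
\end{lema}

\begin{proof}
We have $s^{-\nu}u_s^{(j)}=K_{(N-1)s}f_s$, where $f_s=\int_1^{j+1}(sL)^{1-\nu}K_{\tau s}L^\nu u\,d\tau$. Apply the first inequality of \eqref{eq:max}, then \eqref{eq:vector} to $|f_s|^\sigma$ with exponents $q/\sigma$ and $2/\sigma$, and finally Minkowski's inequality and \eqref{eq:LPS}.
\end{proof}

All three theorems come from one identity. Given $u,v\in L^2+L^\infty$, let $W_t=W(K_tu,K_tv)$ and
$$\Theta_s=W_{(N+1)s}-2W_{(N+2)s}+W_{(N+3)s}.$$
Apply the formula
$$(1-XY)^2=(X-Y)\big((1-Y)-(1-X)\big)+(1-X^2)(1-Y^2),$$
with $X$ and $Y$ standing for $K_s$ acting on the first and on the second argument of $W$. It gives
\begin{equation}\label{eq:id}
\Theta_s=\mathcal C_s(u_s,v_s^{(1)})-\mathcal C_s(u_s^{(1)},v_s)+W\big(K_su_s^{(2)},K_sv_s^{(2)}\big).
\end{equation}
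Below we integrate \eqref{eq:id} over $\varepsilon<s<R$, and call the three resulting terms $A_1$, $A_2$, $A_3$. On this interval the functions involved are uniformly bounded, so Proposition \ref{prop} applies. All estimates will be uniform in $\varepsilon$ and $R$.

\begin{proof}[Proof of Theorem \ref{teo1}]
Take $u=f$ and $v=1$. The formula
\begin{equation}\label{eq:weak}
W(a,b)=2b\nabla a-\nabla(ab)
\end{equation}
shows that $\int g\cdot W_t$ is bounded in $t$ for every test field $g$. By \eqref{eq:point}, it is $O(t^{-1/2-d/4})$ as $t\to\infty$. Hence \eqref{eq:T} converges absolutely when paired with $g$, and
$$\int_\varepsilon^R\Theta_s\frac{ds}{\sqrt s}\longrightarrow\sqrt\pi\Big(\frac1{\sqrt{N+1}}-\frac2{\sqrt{N+2}}+\frac1{\sqrt{N+3}}\Big)\mathcal Tf$$
in distributions as $\varepsilon\to0$, $R\to\infty$. The coefficient is positive by convexity. It remains to estimate $A_1,A_2,A_3$ for the measure $ds/\sqrt s$.

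Since $|v_s|\le1$, \eqref{eq:main} and Lemma \ref{lem:square} give $\|A_2\|_p\le C\|f\|_p$.

Let $\delta_s=K_{(N-4)s}1-K_{(N-2)s}1$. The function $K_t1$ is non-increasing in $t$, with values in $[0,1]$. Therefore
$$0\le\delta_s\le1,\qquad\int_0^\infty\delta_s\frac{ds}s\le\log\frac{N-2}{N-4}\le1,\qquad 0\le v^{(1)}_s\le v_s^{(2)}=K_{4s}\delta_s .$$
By \eqref{eq:Nelson} with $P=4$ and $Q=2$,
\begin{equation}\label{eq:delta}
[v_s^{(j)}]_{\beta s}^2\le H_{(4+\beta)s}\delta_s,\qquad 0<\beta\le2,\quad j=1,2 .
\end{equation}
Combining \eqref{eq:main}, \eqref{eq:max} and \eqref{eq:delta}, we get
$$\|A_1\|_p\le C\sup_{\alpha,\beta}\Big\|\Big(\int_0^\infty\big(H_{(N+\alpha)s}|f|^\sigma\big)^{2/\sigma}H_{(4+\beta)s}\delta_s\frac{ds}s\Big)^{1/2}\Big\|_p\le C\|f\|_p .$$
The last step is Lemma \ref{lem:Carleson} for $|f|^\sigma$, with $q=p/\sigma$ and $\ell=2/\sigma$.

Finally, let $0\le\omega\in L^{p'}$. By \eqref{eq:point2} and \eqref{eq:delta},
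\begin{align*}
\int\omega|A_3|&\le\int\!\!\int_0^\infty H_{s/2}\omega\;[u_s^{(2)}]_{s/2}[v_s^{(2)}]_{s/2}\,\frac{ds}s\,dx\\
&\le\Big\|\Big(\int_0^\infty[u_s^{(2)}]_{s/2}^2\frac{ds}s\Big)^{1/2}\Big\|_p\Big\|\Big(\int_0^\infty(H_{s/2}\omega)^2H_{9s/2}\delta_s\frac{ds}s\Big)^{1/2}\Big\|_{p'}.
\end{align*}
Lemmas \ref{lem:square} and \ref{lem:Carleson} bound this by $C\|f\|_p\|\omega\|_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
By the spectral theorem, $W_t\to W(u,v)$ as $t\to0$ and $W_t\to0$ as $t\to\infty$, both in $L^1$. Frullani's formula gives
\begin{equation}\label{eq:Frullani}
\int_\varepsilon^R\Theta_s\frac{ds}s\longrightarrow\log\frac{(N+2)^2}{(N+1)(N+3)}\cdot W(u,v),
\end{equation}
and the logarithm is positive. So we now estimate $A_1,A_2,A_3$ for the measure $ds/s$.

Apply \eqref{eq:main} with $a_s=s^{-1/2}u_s^{(1)}$ and $b_s=v_s$. By \eqref{eq:max}, H\"older's inequality and Lemma \ref{lem:square},
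$$\|A_2\|_p\le C\|L^{1/2}u\|_{p_1}\|\mathcal Mv\|_{q_1}\le C\|L^{1/2}u\|_{p_1}\|v\|_{q_1}.$$
In the same way, $\|A_1\|_p\le C\|u\|_{q_2}\|L^{1/2}v\|_{p_2}$.

By \eqref{eq:point2} and \eqref{eq:vector} with $\ell=1$,
\begin{equation}\label{eq:A3}
\|A_3\|_p\le C\Big\|\int_0^\infty[u_s^{(2)}]_{s/2}[v_s^{(2)}]_{s/2}\,\frac{ds}{s^{3/2}}\Big\|_p .
\end{equation}
The spectral theorem gives
$$(I-K_t)u=\frac1{\sqrt\pi}\int_0^\infty\Big(\frac1{\sqrt\tau}-\frac{\chi_{(t,\infty)}(\tau)}{\sqrt{|\tau-t|}}\Big)K_\tau L^{1/2}u\,d\tau .$$
The function in parentheses has $L^1(d\tau)$ norm $4\sqrt t$. Hence $|(I-K_{2s})u|\le C\min(u^*,\sqrt s\,(L^{1/2}u)^*)$, and by \eqref{eq:max},
$$[u^{(2)}_s]_{s/2}\le C\min(U_0,\sqrt s\,U_1),\qquad U_0=\mathcal M(u^*),\quad U_1=\mathcal M\big((L^{1/2}u)^*\big).$$
The same holds for $v$, with the analogous functions $V_0,V_1$. The integral in \eqref{eq:A3} is thus at most a constant times
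$$\int_0^\infty\min(U_0V_0,\,sU_1V_1)\frac{ds}{s^{3/2}}=4\sqrt{U_0V_0U_1V_1}\le2(U_1V_0+U_0V_1).$$
H\"older's inequality and the maximal theorem finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Write $\psi=K_1\psi+\sum_{i\ge1}K_{2^{-i}}(I-K_{2^{-i}})\psi$. By \eqref{eq:Davies}, $\psi\in H^1_{\rm loc}(\R^d)$. Take $v=\psi$. As $t\to0$, $K_t\psi\to\psi$ uniformly and $K_tu\to u$ in $H^1$. As $t\to\infty$, $K_tu\to0$ in $H^1$. In view of \eqref{eq:weak}, the convergence \eqref{eq:Frullani} holds in distributions.

As in the previous proof, $\|A_2\|_p\le C\|L^{1/2}u\|_p$. For the other terms we use $|v_s^{(j)}|\le2\min(1,\lambda s)$, so that they vanish if $\lambda=0$. By \eqref{eq:main} and \eqref{eq:max},
$$\|A_1\|_p\le C\|\mathcal Mu\|_p\Big(\int_0^\infty\min(1,\lambda s)^2\frac{ds}{s^2}\Big)^{1/2}\le C\sqrt\lambda\,\|u\|_p .$$
By \eqref{eq:A3} and \eqref{eq:max},
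$$\|A_3\|_p\le C\|\mathcal Mu\|_p\int_0^\infty\min(1,\lambda s)\frac{ds}{s^{3/2}}\le C\sqrt\lambda\,\|u\|_p .$$
This proves \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
(a) Apply Theorem \ref{teo3} with $\lambda$ the lowest eigenvalue. By interpolation, $\|K_t\|_{p\to p}\le e^{-2\lambda t/\max(p,p')}$. Hence $\sqrt\lambda\|u\|_p\le C_p\|L^{1/2}u\|_p$.

(b) We have $K_t\psi=\psi$, and $e^{-\kappa}\le\psi\le1$ by \eqref{eq:FK} and Jensen's inequality. Apply Theorem \ref{teo3} with $\lambda=0$ and note that $W(u,\psi)=\psi^2\nabla(u/\psi)$.
\end{proof}

\begin{remark}
Theorem \ref{teo2} extends to complex functions by bilinearity. Taking $v=\bar u$, we obtain a bound for the probability current:
$$\|\operatorname{Im}(\bar u\nabla u)\|_p\le C_p\|u\|_\infty\|L^{1/2}u\|_p,\qquad 1<p<\infty .$$
\end{remark}

\begin{remark}
Unlike \eqref{eq:Dz}, Theorem \ref{teo1} has no analogue on general manifolds. If the heat semigroup is conservative, then $\mathcal T$ is the ordinary Riesz transform, which can be unbounded for $p>2$ \cite{CD}.
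\end{remark}

\section{Counterexamples}\label{sec:ex}

The examples below show that neither the cancellation in $W$ nor the factor $\psi$ in front of the gradient can be dispensed with. We use the inequality
\begin{equation}\label{eq:moment}
\|L^{1/2}u\|_p\le C\|u\|_p^{1/2}\|Lu\|_p^{1/2},
\end{equation}
which follows from $L^{1/2}u=(2\sqrt\pi)^{-1}\int_0^\infty(u-K_tu)t^{-3/2}dt$.

\medskip
{\bf Counterexample 1.} Let $p>2$ and $d\ge3$. There are $V\ge0$ and a bounded $u\in\Dom(L^{1/2})$ such that $L^{1/2}u\in L^p$ but $u\nabla u\notin L^p$. So the two terms in Theorem \ref{teo2} cannot be estimated separately.

We use the example of \cite{Sh,Dz}. Write $x=(x',x'')\in\R^2\times\R^{d-2}$ and take $0<\varepsilon<1-2/p$. Put
$$V=|x'|^{\varepsilon-2},\qquad v=\sum_{n\ge0}\frac{|x'|^{\varepsilon n}}{\varepsilon^{2n}(n!)^2},$$
so that $\Delta v=Vv$. Let $u=\phi_1(x')\phi_2(x'')v$, where $\phi_1,\phi_2$ are test functions equal to $1$ near the origin. Then $u$ and $Lu$ are bounded and compactly supported, so $L^{1/2}u\in L^p$ by \eqref{eq:moment}. Near the origin $u\ge1$ and $|\nabla u|\approx|x'|^{\varepsilon-1}$, which is not in $L^p$.

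\medskip
{\bf Counterexample 2.} Let $p>3$. There is no constant $M$ with the following property: for every $0\le V\in C_c^\infty(\R^3)$ there is a measurable vector field $\vec b$ such that
\begin{equation}\label{eq:false}
\|\nabla u-u\vec b\,\|_p\le M\|L^{1/2}u\|_p,\qquad u\in\Dom(L^{1/2}).
\end{equation}
In particular, $\psi\nabla u-u\nabla\psi$ cannot be divided by $\psi$ in Theorem \ref{teo3}.

For small $\varepsilon>0$ put $k=\pi/(2\varepsilon)$. Let $w_0=\cos(kx_1)\cos(kx_2)\cosh(2kx_3)$ if $|x_1|,|x_2|<\varepsilon$, and $w_0=0$ elsewhere. This function is subharmonic, and $\Delta w_0>0$ inside the tube. Choose $A>3\sup_{|x|\le2}w_0$ and define
$$w_1(x)=\begin{cases}\max\big(w_0(x),A(1-|x|^{-1})\big),&|x|<2,\\ A(1-|x|^{-1}),&|x|\ge2.\end{cases}$$
Let $w$ be the convolution of $w_1$ with a non-negative radial mollifier supported in $B(0,\varepsilon)$. Then $w\ge0$ is smooth, bounded and subharmonic, $\Delta w(0)>0$, and $w$ vanishes on
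$$\Omega_\varepsilon=B(0,\tfrac12)\setminus\{|x_1|,|x_2|\le2\varepsilon\}.$$
Take a non-zero radial $\phi\in C_c^\infty(B(0,\varepsilon))$ with $0\le\phi\le\Delta w$, and set
$$\psi=w+(-\Delta)^{-1}\phi>0,\qquad V=\frac{\Delta\psi}\psi=\frac{\Delta w-\phi}\psi .$$
Then $0\le V\in C_c^\infty(\R^3)$. On $\Omega_\varepsilon$ we have $V=0$ and $\psi=c/|x|$, while $\psi=A-c'/|x|$ for $|x|>3$.

Suppose that \eqref{eq:false} holds for all these potentials. Test it on $u=\psi\chi(\cdot/R)$, where $\chi$ is a cut-off function equal to $1$ on the unit ball. Here $\|u\|_p=O(R^{3/p})$ and $\|Lu\|_p=O(R^{3/p-2})$, so $\|L^{1/2}u\|_p\to0$ as $R\to\infty$ by \eqref{eq:moment}. Hence $\vec b=\nabla\psi/\psi$, and in particular $\vec b=-x/|x|^2$ on $\Omega_\varepsilon$.

Next test \eqref{eq:false} on $u_\varepsilon=(I+L)^{-1}\chi_{B(0,1/2)}$. These functions are non-negative and bounded in $H^1$, and $\|L^{1/2}u_\varepsilon\|_p\le C$ by \eqref{eq:moment}. Let $u_0\ge0$ be a weak limit point in $H^1$ as $\varepsilon\to0$. It solves $u_0-\Delta u_0=1$ in $B(0,\frac12)$ away from the $x_3$-axis. A line has zero capacity in $\R^3$, so the equation holds in the whole ball. Thus $u_0$ is smooth there, and $u_0(0)>0$, since at a zero minimum the equation would give $\Delta u_0=-1$. Passing to the limit in \eqref{eq:false}, we obtain
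$$\nabla u_0+u_0\frac{x}{|x|^2}\in L^p\big(B(0,\tfrac12)\big).$$
This is impossible for $p>3$.

\begin{thebibliography}{99}

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{AB} P. Auscher, B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem{Ba} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Ca} L. A. Caffarelli, \emph{A monotonicity formula for heat functions in disjoint domains}, in: Boundary Value Problems for Partial Differential Equations and Applications, Masson, 1993, 53--60.

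\bibitem{CDLY} P. Chen, X. T. Duong, J. Li, L. Yan, \emph{Riesz transforms on complete Riemannian manifolds for $p>2$}, arXiv:2611.35488.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CD} T. Coulhon, X. T. Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem{Co} M. G. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117 (1983), 267--283.

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, 1989.

\bibitem{De} B. Devyver, \emph{Heat kernel and Riesz transform of Schr\"odinger operators}, Ann. Inst. Fourier 69 (2019), 457--513.

\bibitem{DV} O. Dragi\v cevi\'c, A. Volberg, \emph{Linear dimension-free estimates for the Hermite--Riesz transforms}, arXiv:0711.2460.

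\bibitem{Dz} J. Dziuba\'nski, \emph{On dimension-free and potential-free estimates for Riesz transforms associated with Schr\"odinger operators}, arXiv:2412.19922.

\bibitem{FM} M. Filoche, S. Mayboroda, \emph{Universal mechanism for Anderson and weak localization}, Proc. Natl. Acad. Sci. USA 109 (2012), 14761--14766.

\bibitem{HHN} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, N. Nadirashvili, \emph{Interior H\"older estimates for solutions of Schr\"odinger equations and the regularity of nodal sets}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1994), 1--9.

\bibitem{JK} D. Jerison, C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{KM} S. Karlin, J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{Me} S. Meda, \emph{On the Littlewood--Paley--Stein $g$-function}, Trans. Amer. Math. Soc. 347 (1995), 2201--2212.

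\bibitem{Ne} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{Ou} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Sh} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

\bibitem{St70} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

\bibitem{St83} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. 9 (1983), 71--73.

\bibitem{Wr} B. Wr\'obel, \emph{Dimension-free $L^p$ estimates for vectors of Riesz transforms associated with orthogonal expansions}, Anal. PDE 11 (2018), 745--773.

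\end{thebibliography}
\end{document}
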